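\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
  \def\@oddfoot{}\let\@evenfoot\@oddfoot}
\makeatother

\newcommand{\ta}{\mathbf{a}}
\newcommand{\tb}{\mathbf{b}}
\newcommand{\eqA}{\operatorname{eq}_A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\MinCSP}[1]{\mbox{\rm Min CSP$(#1)$}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\lpopt}{\mathsf{Opt}_{\mathsf{LP}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Characterization of Min CSPs\\
with Finite LP Integrality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we consider the basic LP relaxation of Minimum Constraint
Satisfaction Problems (Min CSPs) over a finite constraint language $\Gamma$ that
contains equality. Dalmau, Krokhin and Manokaran proved that this relaxation has
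finite integrality gap exactly when $\Gamma$ has, in every arity, a Lipschitz
distribution on its symmetric polymorphisms, with a Lipschitz constant
independent of the arity. We give a direct and elementary proof of their
theorem. In one direction, we write the LP solution of each constraint as a table
and overwrite its violating rows. In the other, we repeatedly solve one instance
and double the weights of the equality constraints that the solution violates.
The proof uses neither Farkas' lemma nor any other duality theorem. It loses
nothing in the constants, and the $n$-ary distribution it produces is uniform on
a list of $O(n\log n)$ polymorphisms.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In the constraint satisfaction problem (CSP), variables are to be labelled from a
finite domain subject to constraints, each of which requires the labels of a few
variables to form a tuple of some relation. When the relations come from a fixed
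finite set $\Gamma$, the constraint language, and one wants to minimize the total
weight of violated constraints, the problem is called $\MinCSP\Gamma$. A basic
question is which languages allow this minimum to be approximated within a
constant factor.

The basic linear programming relaxation (BLP) is central to this question. Ene,
Vondr\'ak and Wu~\cite{EVW} showed that, if $\Gamma$ contains the equality
relation, then it is Unique-Games-hard to beat the integrality gap of BLP. The
main theorem of Dalmau, Krokhin and Manokaran~\cite{DKM} identifies the languages
with equality for which this gap is finite. They are the languages whose
symmetric polymorphisms can be sampled so that changing an $\epsilon$-fraction of
the arguments changes the output with probability $O(\epsilon)$. In this paper,
we give a simpler proof of that theorem.

{\bf Related Work.}
Kun {\it et al.}~\cite{KOTYZ} showed that BLP decides satisfiability over
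$\Gamma$ if and only if $\Gamma$ has symmetric polymorphisms of all arities.
Kolmogorov, Thapper and \v{Z}ivn\'y~\cite{KTZ} used Farkas' lemma to obtain an
analogue for exact optimization, and the proof in~\cite{DKM} builds on their
argument. Later work includes a general algebraic theory of
approximation~\cite{BBKVZ} and results on constant-factor approximation of
minimum cost CSPs~\cite{DHL,KZ}. We know of no proof of the theorem other than
that of its authors.

Their proof passes through a third equivalent condition. It defines a loss
function by optimizing over joint distributions with given marginals, weights a
universal instance by means of this function, and asks for a ``bounded fractional
assignment'' for that instance. A variant of Farkas' lemma connects this
condition to the integrality gap \cite[Lemmas~1 and~2]{DKM}. Two more arguments
connect it to the Lipschitz property \cite[Lemma~3]{DKM}. One constructs a
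coupling of two arbitrary distributions. The other conditions each local
distribution on its constraint being satisfied, estimates the resulting
marginals, and moves to a larger arity to accommodate the new denominators.

{\bf Contributions.}
We prove both implications directly, without the third condition, the loss
function, Farkas' lemma, the coupling construction, the conditioning or the
change of arity. The only fact about linear programming that we use is the
existence of a rational optimal solution.

Two observations make this possible. First, to analyze the rounding one can
overwrite the violating tuples of a local distribution instead of conditioning
them away. This keeps the denominator and makes the change in the marginals
evident. Second, the Lipschitz property only needs to be checked on pairs of
$n$-tuples that differ in one position. An equality constraint on such a pair
always costs $1/n$ in the relaxation. So a finite gap yields, for any weighting
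of these pairs, a polymorphism that separates an $O(1/n)$-fraction of the weight.
Doubling the weights of the separated pairs and repeating produces the required
distribution.

The tools themselves are known. From~\cite{KOTYZ,KTZ,DKM} we keep the rounding by
symmetric polymorphisms and the use of distributions as variables, which is a
symmetric form of the indicator problem of~\cite{JCG}. Comparing the rounded
tuple with a nearby satisfying one by a union bound is also done in~\cite{DKM},
and enforcing constraints by large weights is folklore. Weight doubling is the
reweighting technique of Chazelle and Welzl~\cite{CW} and
Clarkson~\cite{Clarkson}. It is a case of the multiplicative weights
method~\cite{AHK}, a standard constructive substitute for minimax
arguments~\cite{FS}, which has been used in a similar way to approximate a metric
by few tree metrics~\cite{CCGGP}. The general principle that a bound on an
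integrality gap yields a distribution on integral solutions appears in the work
of Carr and Vempala~\cite{CV}.

\section{Preliminaries}

Our definitions agree with those of~\cite{DKM}. Fix a finite nonempty set $A$ of
labels, and let $\eqA=\{(x,x)\mid x\in A\}$. A {\em constraint language} $\Gamma$
is a finite set of relations on $A$. We write $K$ for the largest arity in
$\Gamma$.

An instance $I$ of $\MinCSP\Gamma$ has a finite set $V$ of variables and a finite
list of constraints $C=R(v_1,\dots,v_r)$. Here $R\in\Gamma$ is $r$-ary, the
variables $v_j\in V$ need not be distinct, and $C$ carries a positive rational
weight $w_C$. An assignment $s:V\to A$ {\em violates} $C$ if
$(s(v_1),\dots,s(v_r))\notin R$. The {\em cost} of $s$ is the total weight of the
constraints it violates, and $\opt(I)$ is the least cost of an assignment.

\subsection{Basic linear program}

A solution of BLP for $I$ consists of a probability distribution $p_v$ on $A$ for
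each variable $v$ and, for each constraint $C=R(v_1,\dots,v_r)$, a probability
distribution $p_C$ on $A^r$ with marginals $p_{v_1},\dots,p_{v_r}$. Its value is
\[
\sum_{C=R(v_1,\dots,v_r)} w_C\cdot(1-p_C(R)),
\]
and $\lpopt(I)$ denotes the least value. The solutions form a nonempty rational
polytope, so some optimal solution is rational. The {\em integrality gap} of BLP
for $\MinCSP\Gamma$ is {\em at most $\alpha$} if
$\opt(I)\le\alpha\cdot\lpopt(I)$ for all instances $I$. It is {\em finite} if
this holds for some real $\alpha\ge1$.

For $\ta\in A^n$, let $d_\ta$ be the distribution of a uniformly random entry of
$\ta$, and put $\Delta_n=\{d_\ta\mid \ta\in A^n\}$. By a {\em table} we mean a
matrix with entries in $A$. If a table has columns $\ta_1,\dots,\ta_r\in A^n$,
then its {\em row distribution}, the distribution of a uniformly random row, has
marginals $d_{\ta_1},\dots,d_{\ta_r}$. Every distribution $p$ on $A^r$ whose
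values are multiples of $1/n$ is the row distribution of a table with $n$ rows:
list each tuple $t$ exactly $n\cdot p(t)$ times.

\subsection{Algebra}

An operation $g:A^n\to A$ is a {\em polymorphism} of $\Gamma$ if
$(g(\ta_1),\dots,g(\ta_r))\in R$ whenever $R\in\Gamma$ and
$\ta_1,\dots,\ta_r\in A^n$ are the columns of a table whose rows all lie in $R$.
It is {\em symmetric} if permuting its arguments never changes its value, that
is, if $g(\ta)$ depends only on $d_\ta$. We identify the $n$-ary symmetric
operations with the maps $\Delta_n\to A$, so that $g(d_\ta)=g(\ta)$.

For $\ta,\tb\in A^n$, put $\dist(\ta,\tb)=\max_{x\in A}|d_\ta(x)-d_\tb(x)|$. If
$\ta$ and $\tb$ differ in at most $k$ positions, then $\dist(\ta,\tb)\le k/n$. An
$n$-ary {\em fractional operation} is a probability distribution $\phi$ on
operations $A^n\to A$. It is {\em $c$-Lipschitz} if it is supported on symmetric
operations and
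\[
\Pr_{g\sim\phi}\{g(\ta)\ne g(\tb)\}\le c\cdot\dist(\ta,\tb)
\qquad\text{for all }\ta,\tb\in A^n.
\]

\section{Results}

We state the theorem together with a quantitative form, and then prove the
latter.

\subsection{Formal statements of main results}

\begin{theorem}[Dalmau, Krokhin and Manokaran {\cite[Theorem~5]{DKM}}]
\label{thm:main}
Let $\Gamma$ be a constraint language with $\eqA\in\Gamma$. The following
conditions are equivalent.
\begin{enumerate}
\item[(1)] BLP has finite integrality gap for $\MinCSP\Gamma$.
\item[(2)] For some $c\ge0$ and every $n\ge1$, there is an $n$-ary $c$-Lipschitz
fractional operation $\phi_n$ supported on symmetric polymorphisms of $\Gamma$.
\end{enumerate}
\end{theorem}

The two implications are contained in the two parts of the next theorem.

\begin{theorem}
\label{thm:quant}
Let $\Gamma$ be a constraint language with $\eqA\in\Gamma$.
\begin{enumerate}
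\item[(a)] If condition (2) holds with constant $c$, then the integrality gap is
at most $\max\{1,Kc\}$.
\item[(b)] Suppose that the integrality gap is at most $\alpha$, where
$\alpha\ge1$. Let $n\ge1$ and $\ell=\lceil 2|A|\log_2(n+1)\rceil$. Then there is
a list of $2n\ell$ symmetric $n$-ary polymorphisms of $\Gamma$, possibly with
repetitions, such that the distribution of a uniformly random entry is
$\alpha|A|$-Lipschitz.
\end{enumerate}
\end{theorem}

The corresponding constants in the proof in~\cite{DKM} are $2K\max\{1,c\}$ and
$\alpha|A|$.

As in~\cite{DKM}, the relational case also settles the finite-valued one, where
constraints are given by finitely many cost functions $\varrho:A^r\to[0,1]$. Let
$m\in(0,1]$ be a lower bound on their positive values. Each $\varrho$ lies
between $m\chi$ and $\chi$, where $\chi$ is the $0$--$1$ cost function of the
relation $\varrho^{-1}(0)$. Replacing each $\varrho$ by this relation therefore
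changes both optima by a factor of at most $1/m$, which does not affect whether
the gap is finite.

\subsection{From Lipschitz distributions to finite integrality gaps}

\begin{proof} (of Theorem~\ref{thm:quant}(a)).
Take a rational optimal solution of BLP for an instance $I$, and let $n$ be a
common denominator of its entries. Draw $g\sim\phi_n$ and assign $s(v)=g(p_v)$ to
each variable $v$. It suffices to show that a constraint $C=R(v_1,\dots,v_r)$
with $1-p_C(R)=\epsilon$ is violated with probability at most
$\max\{1,Kc\}\cdot\epsilon$. Indeed, the expected cost of $s$, and hence
$\opt(I)$, is then at most $\max\{1,Kc\}\cdot\lpopt(I)$.

If $R$ is empty, then $\epsilon=1$ and the bound is trivial. Otherwise, write
$p_C$ as the row distribution of a table with columns
$\ta_1,\dots,\ta_r\in A^n$, so that $s(v_j)=g(\ta_j)$ for all $j$. Exactly
$\epsilon n$ rows lie outside $R$. Overwrite each of them with a tuple from $R$,
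and call the new columns $\tb_1,\dots,\tb_r$. Then
$\dist(\ta_j,\tb_j)\le\epsilon$, and $(g(\tb_1),\dots,g(\tb_r))\in R$ because $g$
is a polymorphism. Hence
\[
\Pr\{s\text{ violates }C\}\le\sum_{j=1}^r\Pr\{g(\ta_j)\ne g(\tb_j)\}
\le Kc\cdot\epsilon. \qedhere
\]
\end{proof}

\subsection{From finite integrality gaps to Lipschitz distributions}

Let $\Gamma$, $\alpha$, $n$ and $\ell$ be as in Theorem~\ref{thm:quant}(b). Make
$\Delta_n$ into a simple graph by joining $d_\ta$ and $d_\tb$ whenever
$\ta,\tb\in A^n$ differ in exactly one position. The number of edges is at most
$|\Delta_n|^2\le(n+1)^{2|A|}\le2^\ell$. A map $g:\Delta_n\to A$ {\em cuts} an
edge if it takes different values at the two ends.

\begin{lemma}
\label{le:cut}
Give the edges positive integer weights with sum $W$. Then some $n$-ary symmetric
polymorphism of $\Gamma$ cuts edges of total weight at most $\alpha W/n$.
\end{lemma}

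\begin{proof}
Consider the instance with variable set $\Delta_n$ and the following constraints,
each of which comes with a table.
\begin{itemize}
\item For each $R\in\Gamma$ and each table with columns
$\ta_1,\dots,\ta_r\in A^n$ whose rows all lie in $R$, include the {\em heavy}
constraint $R(d_{\ta_1},\dots,d_{\ta_r})$, with an integer weight greater than
$\alpha W/n$.
\item For each edge, choose $\ta,\tb$ differing in exactly one position such that
its ends are $d_\ta$ and $d_\tb$. Include the constraint $\eqA(d_\ta,d_\tb)$,
with the weight of the edge. Its table has columns $\ta,\tb$.
\end{itemize}
Each variable $v$ is itself a distribution on $A$. Put $p_v=v$, and let $p_C$ be
the row distribution of the table of $C$. This is a solution of BLP. The table of
a heavy constraint has no violating row, and the table of an edge has exactly
one, so the value of this solution is $W/n$.

Hence some assignment $g:\Delta_n\to A$ has cost at most $\alpha W/n$. It cannot
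violate a heavy constraint, which says precisely that the symmetric operation $g$
is a polymorphism of $\Gamma$. Its cost is then the weight of the edges it cuts.
\end{proof}

\begin{proof} (of Theorem~\ref{thm:quant}(b)).
Start with weight $1$ on every edge, and repeat the following step $2n\ell$
times: apply Lemma~\ref{le:cut} to the current weights, append the resulting
polymorphism to the list, and double the weight of every edge that it cuts.

Each step multiplies the total weight by at most $1+\alpha/n$. An edge that is
cut in $k$ steps ends with weight $2^k$, which cannot exceed the final total.
Since $e^2<2^3$ and $\alpha\ge1$, we get
\[
2^k\le 2^\ell\,(1+\alpha/n)^{2n\ell}\le 2^\ell e^{2\alpha\ell}\le 2^{4\alpha\ell}.
\]
So a uniformly random entry $g$ of the list cuts any given edge with probability
$k/(2n\ell)\le2\alpha/n$.

Now let $\ta,\tb\in A^n$. If $d_\ta\ne d_\tb$, then some label $x$ occurs more
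often in $\ta$ than in $\tb$, and some label $y$ occurs less often. Changing one
$x$ in $\ta$ to $y$ moves $d_\ta$ along an edge and lowers
$\sum_{z\in A}|d_\ta(z)-d_\tb(z)|$ by $2/n$. This sum starts at no more than
$|A|\dist(\ta,\tb)$, so $d_\ta$ and $d_\tb$ are joined by a path with at most
$\frac n2|A|\dist(\ta,\tb)$ edges. Fix such a path. If $g(\ta)\ne g(\tb)$, then
$g$ cuts one of its edges, and therefore
\[
\Pr\{g(\ta)\ne g(\tb)\}\le\frac{2\alpha}{n}\cdot\frac n2\,|A|\dist(\ta,\tb)
=\alpha|A|\cdot\dist(\ta,\tb). \qedhere
\]
\end{proof}

\section{Conclusion}

We have proved the characterization of finite integrality gaps from~\cite{DKM}
directly from the definitions. The proof also gives Lipschitz distributions
supported on $O(n\log n)$ polymorphisms, and in general this is optimal up to the
logarithm. Indeed, if $\Gamma$ contains two different unary singleton relations,
then no polymorphism is constant. The graph on $\Delta_n$ is connected, so every
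symmetric polymorphism cuts an edge. It therefore has probability at most $c/n$
in a $c$-Lipschitz distribution, whose support must have size at least $n/c$.

The questions left open in~\cite{DKM} are not answered here. We use the equality
relation only for the edge constraints in Lemma~\ref{le:cut}, but we do not know
how to avoid it. Nor does the short list give a polynomial-time rounding
algorithm: its entries are found by solving Min CSP instances, and the
denominator $n$ of an LP solution may be exponential in the size of the input.

\end{document}
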